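\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{A short construction of exotic $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Crowley and Nordstr\"om's theorem on twisted connected
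sums of Fano 3-folds of Picard rank at most~2, which provides closed manifolds
with holonomy $G_2$ that are homeomorphic but not diffeomorphic. An estimate
based on extremal contractions reduces the classification to four families of
rank~2 Fano 3-folds. All the exotic examples then come from one construction,
in which a curve on a quartic surface in $\PP^3$ is blown up.
\end{abstract}

\maketitle

\section{Introduction}

Can two different smooth structures on a closed topological 7-manifold both
carry metrics with holonomy $G_2$? Crowley and Nordstr\"om \cite{exotic} showed
that they can, and determined when this happens among the twisted connected sums
of Fano 3-folds of Picard rank at most~2. This paper gives a simpler proof of
their theorem, including its classification statements.

The examples have an elementary description. Let $T$ and $\Sigma_{\rm Mi}$ be
the linear $S^3$-bundles over $S^4$ whose Euler and Pontrjagin numbers
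$(e,p_1)$ are $(0,16)$ and $(1,6)$. The second is one of Milnor's exotic spheres.

\begin{thm}[{Crowley--Nordstr\"om \cite[Theorem 1.1]{exotic}}]
\label{thm:elementary}
Let $k=89$ or $101$. The homeomorphic but non-diffeomorphic manifolds $T^{\#k}$
and $T^{\#k}\#\Sigma_{\rm Mi}$ each carry a metric with holonomy $G_2$.
\end{thm}

\subsection{The main theorem}

The twisted connected sum construction, recalled in \S\ref{ss:tcs}, takes two
Fano 3-folds and a \emph{matching} of anticanonical K3 divisors in them. It
returns a closed 7-manifold $M$ with holonomy $G_2$. Let $\cT$ be the collection
of all $M$ obtained from Fanos of Picard rank 1 or~2. We write $d(M)$ for the
divisibility of the spin characteristic class, and $\mu(M)$ for the generalised
Eells--Kuiper invariant. Deformation types of rank 2 Fanos are numbered as in
the list of Mori and Mukai \cite{MM81}.

\begin{thm}[{Crowley--Nordstr\"om \cite[Theorem 1.2]{exotic}}]\hfill
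\label{thm:main}
\begin{enumerate}
\item $H^4(M)$ is torsion-free for every $M\in\cT$.
\item An unordered pair of deformation types yields some $M\in\cT$ with
$\mu(M)\neq0$ if and only if it is one of the six pairs drawn from \#9, \#17
and \#27.
\item For a fixed pair, the manifolds with $\mu(M)\neq 0$ are 2-connected and
mutually diffeomorphic.
\item Four diffeomorphism types arise in this way. They have
$(b_3,d)=(77,8)$, $(77,24)$, $(89,8)$ and $(101,8)$.
\item The last two of these are homeomorphic to some $M'\in\cT$ with
$\mu(M')=0$, and the first two are not.
\end{enumerate}
\end{thm}

\subsection{Context}

The proof in \cite{exotic} computes the nef cones, Picard lattices and Chern
classes of the 36 types of rank~2 Fanos. It enumerates 1378 perpendicular
matchings and 19 further orthogonal ones. It then obtains the exotic examples
from a general matching theorem, together with a genericity result for each of
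the three relevant families. Later treatments of such matchings by Crowley,
Goette and Nordstr\"om \cite{CGN}, Nordstr\"om \cite{xtcs} and Wallis
\cite{wallis} also rely on genericity results of this kind. We simplify the
argument in three places.
\begin{itemize}[leftmargin=*]
\item All non-perpendicular matchings are controlled by a single
Cauchy--Schwarz inequality (Lemma \ref{lem:cs}), and no matchings are
enumerated.
\item The numerical input comes from Riemann--Roch and the targets of the two
extremal contractions (\S\ref{sec:blocks}). Only thirteen families need to be
tabulated, each by solving one linear equation.
\item The three exceptional families are handled together, as blow-ups of
$\PP^3$ (\S\ref{sec:skew}). We choose one pair of K3 surfaces and build the
Fanos around them. A Koszul complex replaces the theorem of Blanc and Lamy
\cite{BL} on blow-ups of space curves and the Green--Lazarsfeld theorem on
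Clifford indices.
\end{itemize}

Several ideas are taken from \cite{exotic}, although none of its results is
assumed. They are the plumbed coboundary and the formula for $\mu$ in
\S\ref{sec:top}, the role of the ratio $\Delta/A^2$, the lattice $P$ and
condition \eqref{eq:gap} in \S\ref{sec:skew}, and the use of an isotropic class
to exclude an overlattice of~$P$. Playing two contractions against the identity
$c_1c_2=24$ is a method of Mori and Mukai \cite{MM83}. The Koszul argument is a
variant of Castelnuovo--Mumford regularity \cite[Lecture 14]{mumford}. The two
lemmas in \S\ref{ss:suff} are due to Kovalev \cite{kovalev} and Corti, Haskins,
Nordstr\"om and Pacini \cite[\S6]{g2m}.

\section{Background}

We collect the results to be quoted, apart from the classification of Fano
3-folds (\S\ref{sec:blocks}) and a theorem of Beauville (\S\ref{ss:suff}).
Coefficients are integral unless indicated.

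\subsection{The classifying invariants}

Let $M$ be a closed simply-connected spin 7-manifold with $H^4(M)$ torsion-free.
Let $d=d(M)$ be the divisibility of the spin class $p_M=\frac12p_1(M)$, and put
$\hat d=\gcd(28,\frac14\lcm(4,d))$. The invariant $\mu(M)\in\Z/\hat d$ can be
computed as follows \cite[\S2.7]{7class}. Let $W$ be a spin$^c$ coboundary of
$M$, whose determinant class $z\in H^2(W)$ lifts to $\bar z\in H^2(W,M)$. There
is a characteristic class $\hat p\in H^4(W)$ with $2\hat p=p_1(W)+z^2$ and
$\hat p|_M=p_M$. If $\alpha\in H^4(W)$ vanishes on $M$ and
$\alpha\equiv\hat p \bmod d$, then
\begin{equation}
\label{eq:mu}
\mu(M)=\frac{\alpha^2-\sigma(W)}8-\frac{5\bar z^2\hat p}{12}+\frac{z^4}4
\mod \hat d .
\end{equation}

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{7class}}]
\label{thm:class}
Closed 2-connected 7-manifolds with torsion-free $H^4$ are classified by
$(b_3,d)$ up to homeomorphism, and by $(b_3,d,\mu)$ up to oriented
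diffeomorphism.
\end{thm}

In our cases $d$ divides 24. Then $\hat d=2$ if $8\mid d$, and $\hat d=1$
otherwise. In particular $\mu$ does not depend on the orientation.

\subsection{K3 surfaces}

Let $L$ be the K3 lattice, which is even and unimodular of signature $(3,19)$.
We use the following standard facts; a general reference is \cite{huybrechts}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{k:embed} An even lattice of signature $(2,0)$ or $(2,2)$ embeds
primitively in $L$ \cite[Theorem 1.12.4]{nikulin}.
\item\label{k:period} Every $\omega\in L_\C$ with $\omega^2=0$ and
$\omega.\bar\omega>0$ spans $H^{2,0}$ of a marked K3 surface, whose Picard
lattice is $L\cap\omega^\perp$. A given class of positive square in this lattice
can be made nef by changing the marking by a sign and reflections in
$(-2)$-classes of the lattice.
\item\label{k:torelli} A Hodge isometry that takes a K\"ahler class to a
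K\"ahler class is induced by an isomorphism.
\item\label{k:sd} A nef class $H$ with $H^2=4$ is very ample unless some divisor
class $v$ has $(v^2,v.H)=(-2,0)$, $(0,1)$ or $(0,2)$. A complete linear system
that contains an integral curve contains a smooth connected one \cite{SD}.
\end{enumerate}

\subsection{Twisted connected sums}
\label{ss:tcs}

Let $Y$ be a Fano 3-fold, of degree $\deg Y=(-K_Y)^3$. Its \emph{Picard lattice}
is $N=H^2(Y)$ with the form $x.y=-K_Yxy$. We write $x^2$ for $x.x$, and $x^3$
for the triple intersection number on $Y$. Define $c\colon N\to\Z$ by
$c(x)=(c_1^2+c_2)(Y)\,x$. Riemann--Roch gives
\begin{equation}
\label{eq:rr}
c(x)=12+3x^2-2x^3-12\chi(\cO_Y(-x)),\qquad c(-K_Y)=24+\deg Y .
\end{equation}
Restriction to a smooth anticanonical divisor $\Sigma$ makes $N$ a primitive
sublattice of $H^2(\Sigma)$, of signature $(1,\rk N-1)$. Thus $x^2$ is even, and
so is $c(x)$.

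Suppose $\Sigma$ belongs to a pencil with smooth base curve, as is always the
case if $-K_Y$ is very ample. Blowing up this curve gives a \emph{block}
$Z\to\PP^1$ with $\Sigma$ as a fibre. It is simply-connected with torsion-free
cohomology \cite[\S5]{cym}. The blow-up formulae give
$H^2(Z)=N\oplus\Z[\Sigma]$ and
\begin{equation}
\label{eq:block}
b_3(Z)=b_3(Y)+\deg Y+2,\quad c_1(Z)=[\Sigma],\quad
c_2(Z)[\Sigma]=24,\quad c_2(Z)x=c(x)\ \ (x\in N).
\end{equation}

\begin{defn}
Take two such pairs $\Sigma_\pm\subset Y_\pm$ and a diffeomorphism
$r\colon\Sigma_+\to\Sigma_-$. Use $r$ to identify both lattices
$H^2(\Sigma_\pm)$ with $L$, and let $\Pi_\pm\subset L_\R$ be the plane of
classes of type $(2,0)+(0,2)$ on $\Sigma_\pm$. Then $r$ is a \emph{matching} if
$\Pi_\mp$ contains the restriction $k_\pm$ of a K\"ahler class of $Y_\pm$, and
$\Pi_+\cap\Pi_-$ contains some $k_0\ne0$. It is \emph{perpendicular} if
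$N_+\perp N_-$.
\end{defn}

Since $N_\pm\perp\Pi_\pm$, the positive classes $k_+,k_-,k_0$ are pairwise
orthogonal, and $\Pi_\pm=\langle k_\mp,k_0\rangle$. Let $V_\pm$ be the
complement in $Z_\pm$ of the interior of a fibred neighbourhood
$D^2\times\Sigma_\pm$. The \emph{twisted connected sum} is
$M=(S^1\times V_+)\cup(S^1\times V_-)$, where the boundaries
$S^1\times S^1\times\Sigma_\pm$ are glued by exchanging the circles and
applying~$r$.

\begin{thm}[{\cite{kovalev}, \cite[Theorem 4.8 and Corollary 6.4]{g2m}}]
\label{thm:tcs}
$M$ is simply-connected and has metrics with holonomy $G_2$. It is 2-connected
if and only if $N_+\cap N_-=0$ and $N_++N_-$ is primitive in $L$.
\end{thm}

\section{Invariants of twisted connected sums}
\label{sec:top}

Lemma \ref{lem:cs} will show that every member of $\cT$ falls under one of the
two cases below. Write $\beta=b_3(Z_+)+b_3(Z_-)$.

\begin{prop}\hfill
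\label{prop:top}
\begin{enumerate}
\item If the matching is perpendicular, then $H^4(M)$ is torsion-free,
$b_3(M)=\beta+23$ and $\mu(M)=0$. Moreover $d(M)$ is the greatest common divisor
of $24$ and all values of $c_+$ and $c_-$.
\item Suppose $N_\pm$ has a basis $A_\pm,u_\pm$ with $A_\pm\perp N_\mp$ and
$u_+.u_-=1$. Then $H^4(M)$ is torsion-free,
\[ b_3(M)=\beta+21+\rk(N_+\cap N_-),\qquad
d(M)=\gcd\bigl(24,c_+(A_+),c_-(A_-)\bigr), \]
and if $8\mid d(M)$ then $\mu(M)=\frac14c_+(u_+)c_-(u_-) \bmod 2$.
\end{enumerate}
\end{prop}

\begin{proof}
Glue $D^2\times Z_+$ to $D^2\times Z_-$ along $D^2\times D^2\times\Sigma_\pm$,
exchanging the discs and applying $r$, and round the corners. The result $W$ has
boundary $M$. It deformation retracts to $Z_+\cup_\Sigma Z_-$, where the
submanifolds $Z_\pm$ have trivial normal bundles and meet transversely in
$\Sigma$. By Mayer--Vietoris and Poincar\'e duality on $Z_\pm$,
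\[ H_3(W)\cong\Z^\beta\oplus(N_++N_-)^\perp,\qquad
H_4(W)=N_+\oplus N_-\oplus\Z[\Sigma],\qquad H_5(W)=0 . \]
Hence $H^4(W)=H_4(W)^*$ and $H^5(W)=0$. Two cycles in the same $Z_\pm$ can be
pushed apart, while cycles in $Z_+$ and $Z_-$ meet inside $\Sigma$. So the
intersection form $\lambda$ of $W$ vanishes on each $N_\pm\oplus\Z[\Sigma]$, and
pairs $N_+$ with $N_-$ by the form of $L$. Therefore $H_4(W)=R\oplus U$, where
$R$ is the radical and $U$ is unimodular of signature~0. In case (i) we have
$U=0$. In case (ii) we have $R=\langle A_+,A_-,[\Sigma]\rangle$, and
$U=\langle u_+,u_-\rangle$ is a hyperbolic plane. The exact sequence
\[ H_4(W)\xrightarrow{\ \lambda\ }H^4(W)\to H^4(M)\to H_3(W)\to0 \]
of the pair $(W,M)$ gives $H^4(M)\cong R^*\oplus H_3(W)$. This group is free,
and its rank is the value claimed for $b_3(M)$.

Let $\bar z\in H^2(W,M)$ be dual to $[Z_+]+[Z_-]$. Its image $z\in H^2(W)$
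restricts to $[\Sigma]=c_1(Z_\pm)$ on $Z_\pm$. Classes in $H^2(W;\Z/2)$ are
determined by these restrictions, so $z$ lifts $w_2(W)$ and defines a spin$^c$
structure. As $\bar z^2$ is dual to $2[\Sigma]\in R$, we have $z^2=0$. Thus
$\hat p$ restricts to $\frac12p_1(Z_\pm)=-c_2(Z_\pm)$. By \eqref{eq:block} it
equals $-c_\pm$ on $N_\pm$ and $-24$ on $[\Sigma]$. Since $p_M=\hat p|_R$, this
determines $d(M)$.

Finally, let $\alpha$ equal $0$ on $R$ and $\hat p$ on $U$. In \eqref{eq:mu} the
middle term contributes $20$ and the last term vanishes, so
$\mu(M)=\alpha^2/8 \bmod\hat d$. Here $\alpha^2=0$ in case (i), and
$\alpha^2=2c_+(u_+)c_-(u_-)$ in case (ii).
\end{proof}

\section{Blocks of rank 1 and 2}
\label{sec:blocks}

This section extracts from the classification of Fano 3-folds the few numerical
facts that we need. Degrees and Betti numbers are taken from \cite{MM81} and
\cite[Chapter 12]{IP}. The degrees and the types of the extremal rays in rank 2
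are also displayed in \cite[Theorem 1.2]{AT}.

\subsection{Extremal contractions}

A Fano 3-fold $Y$ of rank 2 has two extremal contractions $f_i\colon Y\to X_i$.
Let $H_i$ be the pull-back of the ample generator of $\Pic X_i$. Let $\ell_i$ be
the least anticanonical degree of a rational curve contracted by $f_i$.

\begin{thm}[{Mori \cite{mori}, Mori--Mukai \cite{MM81},
\cite[Theorem 5.1]{MM83}}]
\label{thm:mm}
The classes $H_1,H_2$ form a basis of $N$ and span the nef cone, and
$-K_Y=\ell_2H_1+\ell_1H_2$. Each $f_i$ is one of the following:
\begin{itemize}[leftmargin=*]
\item the contraction to a point of a divisor $E$, which has $E^2=-2$ in $N$;
\item a del Pezzo fibration over $\PP^1$ or a conic bundle over $\PP^2$;
\item the blow-up of a smooth curve in $\PP^3$, in the quadric $Q$, or in a del
Pezzo 3-fold $V_n$ of degree $n\le5$.
\end{itemize}
\end{thm}

If $X_i$ is one of the varieties just named, then
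$\chi(\cO_Y(-H_i))=\chi(\cO_{X_i}(-1))=0$. So \eqref{eq:rr} yields
\begin{equation}
\label{eq:targets}
H_i^2=2s_i,\quad c(H_i)=12+4s_i+2e_i,\qquad\text{where}\qquad
\begin{array}{c|ccccc}
X_i&\PP^1&V_n&\PP^2&\PP^3&Q\\\hline
s_i&0&n&1&2&3\\
e_i&0&0&1&1&1
\end{array}
\end{equation}
The remaining entry $b=H_1.H_2$ of the Gram matrix is positive, and is
determined by the equation $(\ell_2H_1+\ell_1H_2)^2=\deg Y$. Put
\[ \Delta=b^2-H_1^2H_2^2,\qquad A_0=H_1+H_2,\qquad \rho(A)=\Delta/A^2
\quad\text{for ample }A\in N . \]
Table \ref{table:data} records the outcome for the families that need individual
attention.

\begin{table}[ht]
\[
\begin{array}{cccc@{\qquad}ccccc}
\toprule
\#&\deg Y&X_1,X_2&\ell_1,\ell_2&b&\Delta&A_0^2&c(A_0)&(A_0+H_1)^2\\
\midrule
3&8&\PP^1,V_2&1,1&2&4&8&32&12\\
9&16&\PP^2,\PP^3&1,1&5&17&16&40&32\\
10&16&\PP^1,V_4&1,1&4&16&16&40&24\\
17&24&\PP^3,Q&1,1&7&25&24&48&50\\
\midrule
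18&24&\PP^1,\PP^2&2,1&4&16&10&30&18\\
24&30&\PP^2,\PP^2&2,1&5&21&14&36&30\\
25&32&\PP^1,\PP^3&2,1&4&16&12&34&20\\
27&38&\PP^2,\PP^3&2,1&5&17&16&40&32\\
29&40&\PP^1,Q&2,1&4&16&14&38&22\\
31&46&\PP^2,Q&2,1&5&13&18&44&34\\
32&48&\PP^2,\PP^2&2,2&4&12&12&36&26\\
33&54&\PP^1,\PP^3&3,1&3&9&10&34&16\\
34&54&\PP^1,\PP^2&3,2&3&9&8&30&14\\
\bottomrule
\end{array}
\]
\caption{The first four columns are from the Mori--Mukai classification. The
others follow from them and \eqref{eq:targets}.}
\label{table:data}
\end{table}

\subsection{Numerical consequences}

\begin{prop}
\label{prop:num}
Let $A$ be an ample class on a Fano 3-fold $Y$ of rank 2.
\begin{enumerate}
\item $\rho(A)<2$.
\item If $8\mid c(A)$ and $\rho(A)\ge\frac{16}{17}$, then $A=A_0$ and $Y$ has
type \#9, \#10, \#17 or \#27. In these cases $\rho(A)$ is $\frac{17}{16}$, $1$,
$\frac{25}{24}$ and $\frac{17}{16}$ respectively.
\end{enumerate}
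\end{prop}

\begin{proof}
Both coefficients of $A$ in the basis $H_1,H_2$ are at least 1.

First suppose that some contraction, say $f_1$, sends a divisor $E=mH_1-nH_2$ to
a point. The equation $E.H_1=0$ reads $mH_1^2=nb$, so $mn\ge1$. The Gram
determinant of $H_1,E$ gives $n^2\Delta=2H_1^2$, and hence $mn\Delta=2b$.
Therefore $A^2\ge H_1^2+2b\ge\frac32\Delta$, and $\rho(A)\le\frac23$. From now
on we exclude this case, so that \eqref{eq:targets} applies to both contractions.

Next suppose $\ell_1=\ell_2=1$, so that $A_0=-K_Y$. Put $s=s_1+s_2$,
$t=|s_1-s_2|$ and $e=e_1+e_2$. By \eqref{eq:rr} and \eqref{eq:targets},
\[ A_0^2=c(A_0)-24=4s+2e,\qquad b=s+e,\qquad \Delta=t^2+2se+e^2 . \]
We have $t\le s$. We also have $t\le5-2e$, unless $(s,t,e)=(6,4,1)$ or
$(4,2,2)$. In every case $t^2\le(5-2e)s$, so $\Delta\le5s+2e$ and
$\rho(A_0)\le\frac54$. If $A\ne A_0$ then $A^2\ge A_0^2+2b=6s+4e$, so
$\rho(A)\le\frac56$. Finally, $8\mid c(A_0)$ means that $8\mid\deg Y$. This
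leaves the first four rows of Table \ref{table:data}, and \#3 has
$\rho(A_0)=\frac12$.

The remaining families are the last nine in the table. There
$\rho(A_0)\le\frac85$, and only \#27 has $8\mid c(A_0)$. Since $H_1^2\le H_2^2$,
any $A\neq A_0$ satisfies $\rho(A)\le\rho(A_0+H_1)\le\frac89$.
\end{proof}

\begin{lem}
\label{lem:eight}
If $Y$ has rank at most 2 and $c$ is divisible by 8, then $Y$ has rank 1 and
appears in the following list. Here $X_n$ has index 1 and degree $n$, and $H$ is
the ample generator of $N$.
\[
\begin{array}{c|ccccc}
Y&X_{16}&V_3&X_8&V_5&V_1\\\hline
c(H)&40&24&32&32&16\\
b_3(Y)&6&10&28&0&42\\
b_3(Z)&24&36&38&42&52
\end{array}
\]
\end{lem}

\begin{proof}
By \eqref{eq:rr}, $8\mid\deg Y$. A rank 2 family with this property either
appears in Table \ref{table:data} or is one of the blow-ups \#28, \#35 of
$\PP^3$. Each has a contraction onto $\PP^1$, $\PP^2$ or $\PP^3$, so $c$ takes
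the value 12, 18 or 22, a contradiction. In rank 1, $c(H)$ is $24+\deg Y$
divided by the index. The degrees are $2,4,\dots,18,22$ in index 1,
$8,16,\dots,40$ in index 2, and 54 and 64 in index 3 and~4. This gives the list,
and \eqref{eq:block} gives its last row.
\end{proof}

\section{The matching problem}
\label{sec:match}

We first find the matchings that could give $8\mid d(M)$, and then recall how
matchings are produced from periods.

\subsection{Necessary conditions}

\begin{lem}
\label{lem:cs}
In a non-perpendicular matching of Fanos of rank at most 2, both have rank~2,
and there are bases $A_\pm,u_\pm$ as in Proposition \ref{prop:top}(ii) with
$A_\pm$ ample. The numbers $\rho_\pm=\rho(A_\pm)$ satisfy $\rho_+\rho_-\ge1$,
with equality if $N_+\cap N_-\neq0$.
\end{lem}

\begin{proof}
The homomorphism $N_\pm\to N_\mp^*$ is non-zero, and its real extension kills
$k_\pm$. So $N_\pm$ has rank~2, and the kernel is generated by a primitive ample
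class $A_\pm$ proportional to $k_\pm$. Extend it to a basis $A_\pm,u_\pm$ with
$m=u_+.u_->0$. The vectors
\begin{equation}
\label{eq:w}
w_\pm=u_\pm-\frac{u_\pm.A_\pm}{A_\pm^2}A_\pm
\qquad\text{satisfy}\qquad w_\pm^2=-\rho_\pm,\quad w_+.w_-=m .
\end{equation}
They lie in the negative definite space $\langle k_+,k_-,k_0\rangle^\perp$. By
Cauchy--Schwarz and Proposition \ref{prop:num}(i), $m^2\le\rho_+\rho_-<4$, so
$m=1$. A non-zero element of $N_+\cap N_-$ is proportional to both $w_+$ and
$w_-$, which forces $m^2=\rho_+\rho_-$.
\end{proof}

\begin{cor}
\label{cor:list}
Let $M\in\cT$ have $8\mid d(M)$. Then one of the following holds.
\begin{enumerate}
\item The matching is perpendicular, both Fanos are listed in Lemma
\ref{lem:eight}, and $\mu(M)=0$.
\item The matching is not perpendicular, both types are among \#9, \#10, \#17
and \#27, and $A_\pm$ is the class $A_0$ of $Y_\pm$. If \#10 occurs then
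$\mu(M)=0$. Otherwise $\mu(M)=1$ and $N_+\cap N_-=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The perpendicular case follows from Proposition \ref{prop:top}(i). In the other
case, Proposition \ref{prop:top}(ii) gives $8\mid c_\pm(A_\pm)$. Then
$\rho_\pm\le\frac{17}{16}$ by Proposition \ref{prop:num}(ii), so
$\rho_\mp\ge\frac{16}{17}$ by Lemma \ref{lem:cs}. Hence Proposition
\ref{prop:num}(ii) identifies both sides. Up to sign we may take $u_\pm$ to be
the class $H_1$ of $Y_\pm$. The value $c(H_1)$ is 12 for \#10, and 18 or 22 for
the other three types, which determines $\mu$. Those three types have $\rho>1$,
which gives the last claim.
\end{proof}

\subsection{Sufficient conditions}
\label{ss:suff}

\begin{lem}
\label{lem:rotate}
Let $k_+,k_-,k_0\in L_\R$ be orthogonal vectors of square 1. Suppose
$\Sigma_\pm\subset Y_\pm$ are marked so that $k_\mp\pm ik_0$ spans
$H^{2,0}(\Sigma_\pm)$ and $k_\pm$ is the restriction of a K\"ahler class of
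$Y_\pm$. Then there is a matching that induces the identity of $L$.
\end{lem}

\begin{proof}
By Yau's theorem, $\Sigma_+$ has a hyper-K\"ahler structure $(I,J,K)$ with
K\"ahler classes $(k_+,k_-,k_0)$. The class $k_0+ik_+=i(k_+-ik_0)$ has type
$(2,0)$ for $J$. Apply \ref{k:torelli} to $(\Sigma_+,J)$ and $\Sigma_-$.
\end{proof}

\begin{lem}
\label{lem:rank1}
Any two deformation types of rank 1 Fanos have members with a perpendicular
matching for which $N_++N_-$ is primitive in $L$.
\end{lem}

\begin{proof}
Embed the orthogonal sum $P=N_+\oplus N_-$ primitively in $L$ by \ref{k:embed},
and let $k_\pm$ be the ample generator of $N_\pm$ scaled to have square 1. By
Beauville \cite{beauville}, a general $N_\pm$-polarised K3 surface is an
anticanonical divisor in a Fano of the given type. The exceptional periods thus
lie in a nowhere dense closed analytic subset of the period domain, which is
open in the quadric $\{\omega^2=0\}\subset\PP(N_\pm^\perp\otimes\C)$. The map
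$k\mapsto[k_\mp\pm ik]$ identifies $\{k\in P^\perp\otimes\C:k^2=1\}$ with an
affine chart of this quadric, and sends real points into the period domain. A
non-zero holomorphic function cannot vanish on an open set of real points. So a
general real $k_0$ avoids both exceptional sets, and Lemma \ref{lem:rotate}
applies.
\end{proof}

\section{Skew matching}
\label{sec:skew}

It remains to realise the matchings with $\mu=1$ allowed by Corollary
\ref{cor:list}, which are called \emph{skew} in \cite{exotic}, and to show that
they give 2-connected manifolds. A Fano of type \#9, \#17 or \#27 is the blow-up
of $\PP^3$ in a smooth curve. Write $H$ for the hyperplane class, $C$ for the
exceptional class and $A=A_0$. Then $A,H$ is a basis of $N$, with $H^2=4$,
$\Delta=A^2+1$ and the following data.
\begin{equation}
\label{eq:three}
\begin{array}{c|cccccc}
&\text{(degree, genus)}&C&A^2&A.H&c(A)&b_3(Z)\\\hline
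\#9&(7,5)&4H-A&16&9&40&28\\
\#17&(5,1)&4H-A&24&11&48&28\\
\#27&(3,0)&3H-A&16&9&40&40
\end{array}
\end{equation}

\subsection{From quartic surfaces to Fanos}

\begin{lem}
\label{lem:cubics}
Let $C\subset\PP^3$ be a smooth connected curve of degree and genus $(7,5)$ or
$(5,1)$, with ideal sheaf $\cI$. Then $\cI(3)$ is globally generated.
\end{lem}

\begin{proof}
The genus shows that $C$ is not planar. A smooth curve of odd degree on a smooth
quadric or a quadric cone has even genus \cite[IV.6.4.1]{hartshorne}, so $C$
lies on no quadric. As $h^0(\cO_C(2))=10=h^0(\cO_{\PP^3}(2))$, it follows that
$H^1(\cI(2))=0$.

Let $x_1,x_2,x_3$ be linear forms defining a point $p\in\PP^3$. Tensor their
Koszul complex with $\cI(3)$ to obtain a complex
\[ \cI\to\cI(1)^3\to\cI(2)^3\to\cI(3) \]
in degrees $-3,\dots,0$. Its cohomology sheaves are supported at $p$, so its
hypercohomology in degree~0 is the fibre $\cI(3)\otimes\C_p$. By the
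hypercohomology spectral sequence, $H^0(\cI(3))$ surjects onto this fibre
provided that $H^1(\cI(2))=H^3(\cI)=0$ and that $H^2(\cI)\to H^2(\cI(1))^3$ is
onto. The two groups vanish. Since $H^2(\cI(j))=H^1(\cO_C(j))$, the map is Serre
dual to
\[ H^0(K_C(-1))^3\to H^0(K_C),\qquad (s_1,s_2,s_3)\mapsto\textstyle\sum x_is_i . \]
The bundle $K_C(-1)$ has degree $1$ or $-5$, so it has at most one independent
section. As $C$ is not planar, the dual map is injective.
\end{proof}

\begin{prop}
\label{prop:extend}
Let $N$ be the Picard lattice of one of the types in \eqref{eq:three}. Let
$\Sigma$ be a K3 surface with $N\subseteq\Pic\Sigma$, such that $H$ is nef and
\begin{equation}
\label{eq:gap}
(v.H)^2-4v^2\ge17\qquad\text{for all }v\in\Pic\Sigma\setminus\Z H .
\end{equation}
Then $\Sigma$ is a very ample anticanonical divisor in a Fano $Y$ of that type,
and the classes $A,H$ of $Y$ restrict to the given ones.
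\end{prop}

\begin{proof}
For $v\notin\Z H$, \eqref{eq:gap} gives $|v.H|\ge3$ if $v^2\ge-2$, and
$|v.H|\ge5$ if $v^2\ge0$. So $H$ embeds $\Sigma$ as a quartic by \ref{k:sd}.
Moreover every integral curve on $\Sigma$ has degree at least 3, and one of
degree at most 4 is a $(-2)$-curve or a plane section.

Riemann--Roch gives $\dim|C|\ge\frac12C^2+1$, which is the genus in
\eqref{eq:three}. In degrees 3 and 5, every member of $|C|$ is integral. In
degree 7, a non-integral member is the sum of a $(-2)$-curve of degree 3 and an
integral curve of degree 4. Such members form countably many families of
dimension at most 3, whereas $\dim|C|\ge5$. So in each case $|C|$ has an
integral member, and by \ref{k:sd} a smooth connected one.

Let $Y$ be the blow-up of $\PP^3$ in this curve, with exceptional divisor $E$.
The proper transform of $\Sigma$ is isomorphic to $\Sigma$, has class
$4H-E=-K_Y$, and meets $E$ in the class $C$. Put $n=2$ for the twisted cubic,
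and $n=3$ otherwise. The sheaf $\cI(n)$ is globally generated, by Lemma
\ref{lem:cubics} in the latter case. Hence $H$ and $nH-E$ together embed $Y$ in
a product of two projective spaces. Thus $A=(n+1)H-E$ is very ample, and so is
$-K_Y$. The degree and genus of the curve identify $Y$ in the Mori--Mukai list.
\end{proof}

\subsection{Existence and primitivity}

Fix two of the types in \eqref{eq:three}, and put $a_\pm=A_\pm^2$, so that
$\rho_\pm=1+1/a_\pm$. Extend the forms on $N_\pm$ to an even form on
$P=N_+\oplus N_-$ by
\[ A_\pm\perp N_\mp,\qquad H_+.H_-=1 . \]
Define $w_\pm$ by \eqref{eq:w} with $u_\pm=H_\pm$. Computing in the rational
basis $A_+,A_-,w_+,w_-$ shows that $P$ has signature $(2,2)$, and
\begin{equation}
\label{eq:det}
\det P=a_+a_-(\rho_+\rho_--1)=a_++a_-+1\in\{33,41,49\}.
\end{equation}

\begin{thm}\hfill
\label{thm:skew}
\begin{enumerate}
\item Some members of the two types have a non-perpendicular matching with
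$A_\pm\perp N_\mp$.
\item Every such matching gives a 2-connected twisted connected sum.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Embed $P$ primitively in $L$ by \ref{k:embed}, and put
$k_\pm=A_\pm/\sqrt{a_\pm}$. The space $P^\perp\otimes\R$ has signature $(1,17)$.
Choose in it a vector $k_0$ of square 1 outside the countably many hyperplanes
$v^\perp$ with $v\in L\setminus P$. By \ref{k:period} there are marked K3
surfaces $\Sigma_\pm$ with periods $k_\mp\pm ik_0$ and with $H_\pm$ nef. Their
Picard lattices are $P\cap A_\mp^\perp$. By Proposition \ref{prop:extend} and
Lemma \ref{lem:rotate} it is enough to check \eqref{eq:gap}, and by symmetry we
may work on $\Sigma_+$.

Any $v\in\Pic\Sigma_+$ has the form $x+nw_-$ with $x\in N_+$ and $nw_-\in N_-$.
Since $A_-.H_-$ is coprime to $a_-$, we have $n\in a_-\Z$. If $n=0$ and
$v\notin\Z H_+$, then the left side of \eqref{eq:gap} is a positive multiple of
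$\Delta_+\ge17$. If $n\neq0$, the component of $v$ orthogonal to $N_+$ is
$v'=n(w_-+w_+/\rho_+)$, and
\[ -(v')^2=n^2(\rho_--1/\rho_+)>n^2/a_-\ge16 . \]
The Hodge index inequality for $v-v'$ now gives
$(v.H_+)^2-4v^2\ge-4(v')^2>64$.

(ii) Lemma \ref{lem:cs} gives $N_+\cap N_-=0$ and $H_+.H_-=\pm1$. We will not
use the positivity of $A_-$ or $H_-$, so we may change both their signs and
assume that $N_++N_-=P$. By Theorem \ref{thm:tcs} we must show that $P$ is
primitive in $L$. Suppose not. The square of the index of $P$ in its saturation
divides \eqref{eq:det}, so the index is 7 and both types are \#17.

Thus $L$ contains $\frac17\xi$ for some
$\xi=x_+A_++y_+H_++x_-A_-+y_-H_-\in P\setminus7P$. The products
\[ \xi.A_\pm=24x_\pm+11y_\pm,\qquad \xi.H_\pm=11x_\pm+4y_\pm+y_\mp \]
are divisible by 7, which forces $x_+\equiv y_+\equiv-x_-\equiv-y_-\bmod7$.
Multiplying $\xi$ by an integer and adding an element of $7P$, we find that $L$
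contains
\[ v=\tfrac17(-10A_++25H_+-11A_-+24H_-). \]
Its products with $A_+,H_+,A_-,H_-$ are $5,2,0,0$, so $v^2=0$. Being orthogonal
to $k_-$ and $k_0$, the class $v$ lies in $\Pic\Sigma_+$, and $\dim|v|\ge1$ by
Riemann--Roch. So $\Sigma_+$ is covered by curves of $H_+$-degree at most~2. The
blow-down $Y_+\to\PP^3$ maps $\Sigma_+$ birationally onto its image, which is
therefore covered by lines or conics. This is impossible, because a K3 surface
is not uniruled.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:cs} and Proposition \ref{prop:top}.

If $\mu(M)\ne0$ then $8\mid d(M)$, so by Corollary \ref{cor:list} the matching
is of the kind considered in Theorem \ref{thm:skew}. That theorem provides such
matchings for all six pairs, and shows that $M$ is always 2-connected.
Proposition \ref{prop:top}(ii) and \eqref{eq:three} give the following values of
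$(b_3,d)$.
\[
\begin{array}{c|ccc}
&\#9&\#17&\#27\\\hline
\#9&(77,8)&(77,8)&(89,8)\\
\#17&&(77,24)&(89,8)\\
\#27&&&(101,8)
\end{array}
\]
In each case $\mu=1$ by Corollary \ref{cor:list}. Parts (ii), (iii) and (iv) now
follow from Theorem \ref{thm:class}.

For (v), apply Lemma \ref{lem:rank1} to the pairs $(V_5,X_{16})$ and
$(V_5,V_3)$, all of whose members have $-K_Y$ very ample. By Proposition
\ref{prop:top}(i) and Lemma \ref{lem:eight}, we obtain 2-connected manifolds
with $(b_3,d,\mu)=(89,8,0)$ and $(101,8,0)$. By Theorem \ref{thm:class}, it only
remains to exclude a 2-connected $M'\in\cT$ with $b_3=77$, $8\mid d$ and
$\mu=0$. In case (i) of Corollary \ref{cor:list}, Lemma \ref{lem:eight} shows
that $b_3(M')$ is 71 or at least 83. In case (ii), one of the types must be
\#10, which has $b_3(Z)=6+16+2=24$. Then $b_3(M')$ is 69, 73 or 85.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elementary}]
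The 2-connected manifold $T^{\#k}$ bounds a boundary connected sum of disc
bundles. This has zero intersection form, and its spin class is 8 times a
primitive class. So $T^{\#k}$ has $H^4\cong\Z^k$ and $(b_3,d,\mu)=(k,8,0)$.
Adding the disc bundle of $\Sigma_{\rm Mi}$ changes \eqref{eq:mu} by
$(3^2-1)/8=1$. For $k=89$ and $101$ we have just realised both $(k,8,0)$ and
$(k,8,1)$ by 2-connected members of $\cT$, so Theorems \ref{thm:class} and
\ref{thm:tcs} complete the proof.
\end{proof}

\end{document}
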